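# Twin domains and sharp energy asymptotics for incompatible two-well problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Γ-limit of singularly perturbed two-well energies with affine Dirichlet data at the first order beyond the relaxed energy. The wells and the boundary data may be incompatible, the constraint is given by a constant rank operator, and the body is an arbitrary Lipschitz domain. The limit is a functional on partitions of the body into *twin domains*, each carrying one optimal lamination direction. Its value is obtained by solving a scalar Kohn–Müller problem on every slice of every twin domain. In planar elasticity it is a weighted integral of $\ell^{-2/3}$ or $\ell^{-4/5}$, where $\ell$ is the length of the twin through a point. This covers every planar geometrically linear problem with phase mixing and any elasticity tensor, unless all directions are optimal. In higher dimensions we treat linearly independent nondegenerate optimal directions, which includes all twins with two distinct normals. As consequences, we show that the shape of the body can force several twin orientations, find the exact asymptotics of the interfacial area, and prove that planar minimizers in the $\epsilon^{2/3}$ regime branch at the Kohn–Müller rate.

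## 1. Introduction

When a shape-memory alloy is cooled, its martensitic variants arrange themselves in layers, called twins. The layers become finer near obstacles, and one grain often contains several regions in which they have different orientations. Variational models account for the refinement through scaling laws for the minimal energy. The choice of orientation usually changes only the prefactor, so a scaling law cannot detect it. This article computes the prefactor, as a functional of the macroscopic arrangement of the twins.

### 1.1. The geometrically linear two-well problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $a_0\neq a_1$ and $F$ be symmetric matrices. Put $a=a_1-a_0$. Let $E_\epsilon$ be the infimum of
$$\int_\Omega|\nabla^{sym}v-\chi|^2\,dx+\epsilon|D\chi|(\Omega)$$
over displacements with $v(x)=Fx$ on $\partial\Omega$ and phase arrangements $\chi\in BV(\Omega;\{a_0,a_1\})$.

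Kohn [Ko91] computed $E_0$. Building on [KM92, KM94, CC15], Piemontese-Fischer [PF25] studied $E_\epsilon-E_0$ in the plane when the phases mix and $a\notin\mathbb RI$. He proved lower bounds of order $\epsilon^{2/3}$ if $a$ has rank two and $\epsilon^{4/5}$ if $a$ has rank one, and matching upper bounds on suitably oriented squares.

Such laws leave three questions open. Does the rescaled energy converge, and does the scalar model of Kohn and Müller describe its limit exactly? If there are two twin normals, which one does a minimizer use, and where? Do minimizers branch, as the test functions do? We address these questions in the general framework of [PF25].

### 1.2. Formulation in the $\mathcal A$-free framework

Let $X$ be a finite-dimensional real inner product space. Let $\mathcal A$ be a homogeneous linear differential operator with constant coefficients acting on $X$-valued maps, with symbol $\mathbb A(\xi)$. We assume that $V(\xi)=\ker\mathbb A(\xi)$ has constant dimension for $\xi\ne0$ and that $\bigcap_\xi V(\xi)=\{0\}$. The second condition excludes components that are not constrained at all. The model operators are $\operatorname{curl}$, $\operatorname{div}$ and the Saint-Venant operator $\operatorname{curlcurl}$. For the last one, the inner product plays the role of the elasticity tensor.

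Fix $F,a_0,a_1\in X$ with $a=a_1-a_0\neq0$, and set $\sigma=|a|$. A pair $(u,\chi)$ is *admissible* if $u\in L^2_{loc}(\mathbb R^d;X)$, $\mathcal Au=0$, $u=F$ outside $\Omega$, and $\chi\in BV(\Omega;\{a_0,a_1\})$. Its energy is
$$E_\epsilon(u,\chi)=\int_\Omega|u-\chi|^2\,dx+\epsilon|D\chi|(\Omega),$$
and $E_\epsilon$ denotes the infimum. Let $P(\xi)$ be the orthogonal projection onto $V(\xi)$, and define
$$h=\min_{\xi\neq0}|a-P(\xi)a|^2,\qquad p(\xi)=|a-P(\xi)a|^2-h .$$
The function $p\geq 0$ is smooth, even and zero-homogeneous. Its zeros are the *optimal lamination directions*. With $a_\theta=a_0+\theta a$, Kohn's formula [Ko91, PF25] reads
$$E_0=|\Omega|\min_{\theta\in[0,1]}\big(|F-a_\theta|^2+\theta(1-\theta)h\big).\tag{1.1}$$
We use only the right-hand side of (1.1). The equality also follows from Lemma 3.1 and Theorem 1.3.

Our standing assumptions are the following.

- **(H1)** The minimizer $\theta$ in (1.1) lies in $(0,1)$.
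- **(H2)** The zeros of $p$ on the unit sphere are $\pm\nu_1,\dots,\pm\nu_k$, where $\nu_1,\dots,\nu_k$ are linearly independent.
- **(H3)** For $\eta\perp\nu_j$ we have $p(\nu_j+\eta)=q_j(\eta)+O(|\eta|^{2L+1})$. Here either $L=1$ and each $q_j$ is a positive definite quadratic form, or $d=2$, $L\ge1$ and $q_j(\eta)=\gamma_j|\eta|^{2L}$ with $\gamma_j>0$.

If (H1) fails, a single phase is optimal for every $\epsilon$. By Proposition 3.2, (H2) and (H3) hold for the model operators in the plane whenever $p\not\equiv0$. In any dimension they hold for every twin $a=b\odot n$ with $b,n$ linearly independent and, with the Frobenius norm, for an open dense set of $a$. We put
$$\alpha=\frac{2L}{2L+1},\qquad \mathcal F_\epsilon(u,\chi)=\epsilon^{-\alpha}\big(E_\epsilon(u,\chi)-E_0\big).$$

### 1.3. The cell problem and the limit energy

Fix $j$, and write $H=\nu_j^\perp$ and $q=q_j$. For a function $\Phi(y,x')$ of $y\in\mathbb R$ and $x'\in H$, let $q[\Phi]=q(\nabla'\Phi)$ if $L=1$, and $q[\Phi]=\gamma_j(\partial_{x'}^L\Phi)^2$ if $d=2$.

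**Definition 1.1** (Cell energy). Let $\omega\subset H$ be bounded and measurable, and let $T>0$. We denote by $\mathcal P_T(\omega)$ the set of $\Phi\in L^2(0,T;W^{L,2}(H))$ such that
$$\Phi=0\ \text{ for a.e. }x'\notin\omega,\qquad \partial_y^L\Phi\in\{-\theta,1-\theta\}\ \text{ a.e. in }(0,T)\times\omega,$$
and such that
$$J_T(\Phi)=\frac1T\int_0^T\!\!\int_Hq[\Phi]+\frac\sigma T\,|\partial_y^{L+1}\Phi|\big((0,T)\times H\big)<\infty .$$
We set $\mathcal E_j^T(\omega)=\inf_{\mathcal P_T(\omega)}J_T$ and $\mathcal E_j(\omega)=\lim_{T\to\infty}\mathcal E_j^T(\omega)\in[0,\infty]$.

The limit exists by Lemma 4.2. For $L=1$ and an interval $\omega$, this is the Kohn–Müller energy per unit length. For measurable sets $\Omega_1,\dots,\Omega_k$ we define
$$\mathcal G(\Omega_1,\dots,\Omega_k)=\sum_{j=1}^k\int_{\mathbb R}\mathcal E_j(\Omega_j^t)\,dt,\qquad \Omega_j^t=\{x'\in\nu_j^\perp:t\nu_j+x'\in\Omega_j\}.$$

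Given $\chi=a_0+\mathbf 1_Aa$ with $A\subset\Omega$, put $f=\mathbf 1_A-\theta\mathbf 1_\Omega$. Let $C_j$ be the cone of those $\xi$ for which $j$ is the least index maximizing $|\xi\cdot\nu_j|$. Let $\Pi_j$ be the Fourier projection onto $C_j$.

**Definition 1.2** (Twin domains). A sequence $\chi_n$ *converges to the measurable partition* $(\Omega_j)_{j\le k}$ of $\Omega$ if
$$\|\Pi_jf_n-\mathbf 1_{\Omega_j}f_n\|_{L^2(\mathbb R^d)}\to0\quad\text{for all }j.$$

The limit is unique, since $|f_n|\ge\min(\theta,1-\theta)$ in $\Omega$. For sequences with bounded $\mathcal F_{\epsilon_n}$, convergence means that the oscillations in $\Omega_j$ have normal $\nu_j$.

### 1.4. Main results

**Theorem 1.3** (Γ-limit). *Assume (H1)–(H3), and let $\epsilon_n\to0$.*

1. *(Compactness) If $\sup_n\mathcal F_{\epsilon_n}(u_n,\chi_n)<\infty$, then a subsequence of $\chi_n$ converges to a partition of $\Omega$.*
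2. *(Lower bound) If $\chi_n$ converges to $(\Omega_j)$, then $\liminf_n\mathcal F_{\epsilon_n}(u_n,\chi_n)\ge\mathcal G(\Omega_1,\dots,\Omega_k)$.*
3. *(Upper bound) For every partition with $\mathcal G<\infty$, there are admissible $(u_n,\chi_n)$ such that $\chi_n$ converges to it and $\mathcal F_{\epsilon_n}(u_n,\chi_n)\to\mathcal G(\Omega_1,\dots,\Omega_k)$.*

*The minimum of $\mathcal G$ over partitions of $\Omega$ is attained, it lies in $(0,\infty)$, and*
$$E_\epsilon=E_0+\big(\min\mathcal G+o(1)\big)\epsilon^\alpha\qquad\text{as }\epsilon\to0 .$$

For $\operatorname{curl}$ and $\operatorname{curlcurl}$, the recovery sequences come from displacements with the prescribed boundary values. The theorem therefore applies to the problem of Section 1.1.

In the plane the limit is explicit. A *chord* of $\Omega_j$ is a maximal open segment orthogonal to $\nu_j$ that lies in $\Omega_j$ up to a set of zero length. Let $\ell_j(x)$ be the length of the chord through $x$, with $\ell_j(x)=0$ if there is none.

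**Theorem 1.4** (The limit in the plane). *Let $d=2$. Let $K_L(\theta)$ be the cell energy of the unit interval for $\gamma_j=\sigma=1$. Then $0<K_L(\theta)<\infty$, and*
$$\mathcal G=\sum_j\kappa_j\int_{\Omega_j}\ell_j(x)^{-\alpha}\,dx,\qquad\kappa_j=K_L(\theta)\,\gamma_j^{1-\alpha}\sigma^\alpha .$$

Thus, apart from $\theta$ and $\sigma$, the data enter only through the leading Taylor coefficient of $p$ at each optimal direction. The table lists these coefficients for the Frobenius norm. It comprises all planar cases with phase mixing for which [PF25] determines the scaling. For symmetric $a$, the eigenvalues are ordered so that $|\lambda_1|\le|\lambda_2|$.

| $\mathcal A$ | data | $k$ | $\alpha$ | $\gamma_j$ |
|---|---|---|---|---|
| curlcurl | $\det a<0$ | 2 | 2/3 | $4\lvert\det a\rvert$ |
| curlcurl | $\det a>0$, $a\notin\mathbb RI$ | 1 | 2/3 | $2\lambda_1(\lambda_2-\lambda_1)$ |
| curlcurl | $\operatorname{rank}a=1$ | 1 | 4/5 | $\lambda_2^2$ |
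| curl, div | $a\notin\mathbb RO(2)$ | 1 | 2/3 | $\lambda_{\max}(a^Ta)-\lambda_{\min}(a^Ta)$ |

The next result applies, along subsequences, to all minimizers and to all sequences that are minimal up to $o(\epsilon^\alpha)$.

**Theorem 1.5** (Distribution of the interfaces). *Let $\chi_n$ converge to $(\Omega_j)$, and let $\mathcal F_{\epsilon_n}(u_n,\chi_n)\to\mathcal G(\Omega_1,\dots,\Omega_k)<\infty$. Suppose that $\epsilon_n^{1-\alpha}|D\chi_n|\overset*\rightharpoonup\mu$ in $\mathbb R^d$. Then $\mu=\varsigma\,dx$ with $\varsigma\in L^1(\Omega)$. For every $j$ and a.e. $t$, the following statements hold.*

1. *We have $\int_{\Omega_j^t}\varsigma=\alpha\,\mathcal E_j(\Omega_j^t)$. In particular, $\epsilon_n^{1-\alpha}|D\chi_n|(\Omega)\to\alpha\mathcal G$.*
2. *If $d=2$, then $\int_I\varsigma=\alpha\kappa_j|I|^{1-\alpha}$ for each chord $I$ of $\Omega_j^t$.*
3. *If $d=2$ and $L=1$, let $I_s\subset I$ be the segment of length $s\le|I|/2$ at either end of such a chord. Then*
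$$c\,s^{1/3}\le\int_{I_s}\varsigma\le C\,s^{1/3},$$
*with $c,C>0$ independent of $t$, $I$ and $s$.*

The third statement says that, on average, the twin width at distance $s$ from the end of a chord is of order $\epsilon^{1/3}s^{2/3}$. Branching therefore occurs both at $\partial\Omega$ and where two twin domains meet.

**Example 1.6** (Shape selects orientation). Take $d=2$, $\mathcal A=\operatorname{curlcurl}$, the Frobenius norm and $a=e_1\odot e_2$. The normals are $e_1$ and $e_2$, and $\kappa_1=\kappa_2=\kappa=2^{-1/3}K_1(\theta)$.

In an axis-parallel rectangle with sides $l_1>l_2$, no chord is longer than $l_1$. Hence $\min\mathcal G=\kappa\, l_1^{1/3}l_2$, and the twins run parallel to the long side.

In the L-shaped domain $(0,1)^2\setminus[\delta,1)^2$, a single orientation costs $\kappa(\delta+(1-\delta)\delta^{1/3})$. Laminating each arm lengthwise costs $\kappa(\delta+\delta(1-\delta)^{1/3})$, which is smaller for $\delta<1/2$. For such $\delta$, every minimizing partition has two twin domains of positive area, although the boundary data are homogeneous.

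We do not compute the constants $K_L(\theta)$. We also do not treat the equicompatible case $p\equiv0$, or degenerate optimal directions in dimension $d\ge3$. Some condition like the independence in (H2) is needed for the local dichotomy behind our compactness proof: with $\{\cdot\}$ denoting the fractional part, the two-valued function $\{x_1\}+\{x_2\}-\{x_1+x_2\}$ has its spectrum on three lines but is not a laminate.

### 1.5. Relation to the literature

The scalar model and its scaling law are due to Kohn and Müller [KM92, KM94]. The exponent $4/5$ is due to Chan and Conti [CC15]. Scaling bounds under $\mathcal A$-free constraints were obtained in [RRT23, RRTT] for compatible data and in [PF25] for incompatible data. Conti and Misiats [CM26] determined the exponent for compatible strains on arbitrary Lipschitz domains in every dimension. These results fix the energy up to a multiplicative constant.

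Finer information has been available for reduced models with one prescribed lamination direction. Conti [Co00] proved local energy bounds and asymptotic self-similarity for the Kohn–Müller model. Ried and Román [RR25] extended such local bounds to uniaxial ferromagnets, for which Otto and Viehmann [OV10] had shown that the rescaled energy converges to a constant. Numerical upper bounds for the Kohn–Müller constant appear in [DHR]. To our knowledge, a Γ-limit on twin domains has not been derived before.

Several ideas used below have earlier sources. The Fourier representation of the energy is Kohn's. Blowing up at an intermediate scale follows the approach of Alberti and Müller [AM01]. Our compactness proof is a quantitative form of laminate rigidity [DM95]. It combines frequency localization with an algebraic identity, as in [CO09, RT22]. The comparison in Section 7 is modelled on [Co00].

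### 1.6. Outline of the article

Section 2 fixes notation. Section 3 extracts the excess energy and verifies the hypotheses for the model problems. Section 4 studies the cell problem and proves Theorem 1.4. Sections 5 and 6 prove the lower and upper bounds of Theorem 1.3. Section 7 proves Theorem 1.5. Appendix A contains a lemma on slices of Lipschitz domains.

## 2. Notation

- Sets that differ by a null set are identified. All cross-sections $\omega$ lie in a fixed bounded region. Constants $c,C$ may depend on this region, on $\Omega$ and on the data.
- We write $N=\epsilon^{-1/(2L+1)}$, so that $\epsilon^\alpha=N^{-2L}$ and $\epsilon^{1-\alpha}=N^{-1}$.
- When the direction is fixed, we drop the index $j$. Primes denote components in $H=\nu^\perp$.
- We put $\Theta=\{-\theta,1-\theta\}$. The set $\Theta_\omega(x')$ equals $\Theta$ for $x'\in\omega$ and $\{0\}$ otherwise.
- For $\Phi\in\mathcal P_T(\omega)$, let $n_\Phi(x')$ be the number of jumps of $\partial_y^L\Phi(\cdot,x')$ in $(0,T)$. Then $J_T(\Phi)$ is the total mass of $\mathrm{el}_\Phi+\mathrm{su}_\Phi$, where
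$$\mathrm{el}_\Phi(B)=\frac1T\int_B\int_0^Tq[\Phi],\qquad \mathrm{su}_\Phi(B)=\frac\sigma T\int_Bn_\Phi .$$
- The Fourier transform is unitary, and $\|\cdot\|$ is the $L^2$ norm. We write $\Delta_zg=g(\cdot+z)-g$.
- We fix an even smooth function $\rho$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

We use the following standard bound for $g\in L^2$ with $|g|\le1$:
$$\int_{\{|\xi\cdot e|>\Lambda\}}|\hat g|^2\le\frac C\Lambda|\partial_eg|(\mathbb R^d).\tag{2.1}$$
It follows by averaging $\|\Delta_{se}g\|^2\le2s|\partial_eg|(\mathbb R^d)$ over $0<s<2/\Lambda$.

## 3. The excess energy and the model problems

For an $\mathcal A$-free $w\in L^2(\mathbb R^d;X)$ and a scalar $f\in L^2(\mathbb R^d)$, define
$$\mathcal Q(w,f)=\int|w-fa|^2-hf^2=\|w-P(D)af\|^2+\int p\,|\hat f|^2 .\tag{3.1}$$
The second equality holds because $\hat w(\xi)$ lies in the complexification of $V(\xi)$. Thus $\mathcal Q^{1/2}$ is a seminorm, and $\mathcal Q$ is additive on pairs with disjoint supports.

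**Lemma 3.1.** *For an admissible pair with $\chi=a_0+\mathbf 1_Aa$,*
$$E_\epsilon(u,\chi)-E_0=\mathcal Q(u-F,f)+\epsilon\sigma\operatorname{Per}(A;\Omega).$$

*Proof.* Let $w=u-F$. Since $\hat w$ is continuous, $\hat w(0)\in\bigcap_\xi V(\xi)$. Hence $\int w=0$, and
$$\int_\Omega|u-\chi|^2=\int|w-fa|^2-2(F-a_\theta,a)\int f+|\Omega||F-a_\theta|^2 .$$
Moreover,
$$f^2-(1-2\theta)f=\theta(1-\theta)\mathbf 1_\Omega .\tag{3.2}$$
By (H1), stationarity in (1.1) gives $2(F-a_\theta,a)=(1-2\theta)h$. Combining the three identities proves the lemma. ∎

**Proposition 3.2.** *Conditions (H2) and (H3) hold in the following cases.*

1. *$d=2$, $\mathcal A$ is a model operator, the inner product is arbitrary, and $p\not\equiv0$.*
2. *The norm is the Frobenius norm, and one of the following holds: $\mathcal A=\operatorname{curl}$ and $\lambda_{\max}(a^Ta)$ is simple; $\mathcal A=\operatorname{div}$ and $\lambda_{\min}(a^Ta)$ is simple; $\mathcal A=\operatorname{curlcurl}$ and $a$ is indefinite with simple extreme eigenvalues; or $\mathcal A=\operatorname{curlcurl}$ and $a$ is definite with a simple eigenvalue of largest modulus.*
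3. *$\mathcal A=\operatorname{curlcurl}$, the inner product is arbitrary, and $a=b\odot n$ with $b,n$ linearly independent.*

*In cases 2 and 3 we have $L=1$.*

*Proof.* In case 1, $V(\xi)$ has a basis of two vectors depending linearly on $\xi$. By Cramer's rule, $p$ is a nonnegative binary quartic divided by their Gram determinant. Such a quartic, if nonzero, has one double root, two double roots or one quadruple root on the real projective line.

In case 2, let $|\xi|=1$. Then $|P(\xi)a|^2$ equals $|a\xi|^2$ for curl, $|a|^2-|a\xi|^2$ for div, and $2|a\xi|^2-(a\xi,\xi)^2$ for curlcurl; see [PF25, Section 4.2]. The first two claims follow. For the others, diagonalize $a$ and set $\lambda_-=\min(0,\lambda_{\min}(a))$ and $\lambda_+=\max(0,\lambda_{\max}(a))$. Expanding shows that $\lambda_-^2+\lambda_+^2-|P(\xi)a|^2$ equals
$$\big((a\xi,\xi)-\lambda_--\lambda_+\big)^2+2\sum_i(\lambda_+-\lambda_i)(\lambda_i-\lambda_-)\xi_i^2 .$$
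This expression is nonnegative and has zeros, so it equals $p(\xi)$.

In the definite case, the sum vanishes only along the extreme eigenvector, and it vanishes there nondegenerately. In the indefinite case, the zeros are two pairs of points in the plane of the extreme eigenvectors. The sum controls variations normal to this plane. Within the plane, the first term has quadratic coefficient $4|\lambda_-\lambda_+|$. The same formulas give the table in Section 1.4.

In case 3, $h=0$ and $p=\operatorname{dist}^2(a,V(\xi))$. This is comparable to the same quantity for the Frobenius norm, to which case 2 applies. ∎

## 4. The cell problem

### 4.1. General properties

The following lemma turns approximate configurations on a window $Z=(0,T)\times H$ into exact ones.

**Lemma 4.1** (Windows). *Let $\Psi_n\in L^2(0,T;W^{L,2}(H))$ and $|g_n|\le1$. Suppose that $\int_Zq[\Psi_n]+|\partial_yg_n|(Z)$ is bounded and that*
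$$\operatorname{err}_n:=\int_Z|\partial_y^L\Psi_n-g_n|^2+\operatorname{dist}^2(g_n,\Theta_\omega)\to0 .$$
*Then there are a subsequence and $\Phi\in\mathcal P_T(\omega)$ such that, for all bounded continuous $\varphi_1,\varphi_2\ge0$ on $H$,*
$$\int\varphi_1\,d\mathrm{el}_\Phi+\int\varphi_2\,d\mathrm{su}_\Phi\le\liminf_n\frac1T\Big(\int_Z\varphi_1q[\Psi_n]+\sigma\int_Z\varphi_2\,d|\partial_yg_n|\Big).$$

*Proof.* Subtract from $\Psi_n(\cdot,x')$ its $L^2(0,T)$-projection onto polynomials of degree less than $L$. This leaves $\partial_y^L\Psi_n$ unchanged and does not increase $\int_0^Tq[\Psi_n]\,dy$ for a.e. $x'$. By Poincaré's inequality, $\Psi_n$ is now bounded in $L^2(Z)$, together with its derivatives of order $L$ in $y$ and in $x'$. A subsequence therefore converges in $L^2_{loc}$ to some $\Phi$.

Mollify $g_n$ in $y$ at scale $s$. The result converges strongly in $L^2_{loc}$, since $g_n-\partial_y^L\Psi_n\to0$. It differs from $g_n$ by $O(s)$ in $L^1$, uniformly in $n$. Hence $g_n\to\partial_y^L\Phi$ in $L^1_{loc}$, and $\partial_y^L\Phi\in\Theta_\omega$.

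For $x'\notin\omega$, the function $\Phi(\cdot,x')$ is a polynomial of degree less than $L$ that is orthogonal to all such polynomials. So it vanishes. The inequality follows by lower semicontinuity. ∎

For $\Phi\in\mathcal P_T(\omega)$, put $m_\Phi(x')=\big(\frac1T\int_0^T\Phi^2\,dy\big)^{1/2}$.

**Lemma 4.2.**

1. *We have $\mathcal E=\lim_T\mathcal E^T=\sup_T\mathcal E^T$. This functional is lower semicontinuous under $|\omega_n\triangle\omega|\to0$. In particular, $t\mapsto\mathcal E(\Omega_j^t)$ is measurable.*
2. *Replacing $\sigma$ by $\tau\sigma$ multiplies $\mathcal E$ by $\tau^\alpha$. If $d=2$, an interval of length $\ell$ has cell energy $K_L(\theta)\gamma^{1-\alpha}\sigma^\alpha\ell^{1-\alpha}$.*
3. *We have $\{m_\Phi>0\}=\omega$, and $m_\Phi^{-1/L}\le C(n_\Phi+1)/T$ on $\omega$.*

*Proof.* By restriction, $T\mathcal E^T$ is nondecreasing and superadditive. So the limit exists and equals the supremum. Each $\mathcal E^T$ is lower semicontinuous by Lemma 4.1.

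The map $\Phi\mapsto\beta^L\Phi(y/\beta,x'/\ell)$ multiplies the elastic part of $J$ by $\beta^{2L}\ell^{d-1-2L}$ and the surface part by $\beta^{-1}\ell^{d-1}$. Choosing $\beta$ to balance the coefficients gives the second assertion.

On a $y$-interval of length $l$ without jumps, $\int\Phi^2\,dy\ge cl^{2L+1}$. Summing over such intervals and using Hölder's inequality gives the third assertion. ∎

### 4.2. Nondegenerate directions

Throughout this subsection $L=1$. Maxima and minima then preserve the constraint on $\partial_y\Phi$.

**Lemma 4.3** (Clamping). *For each $\Phi\in\mathcal P_T(\omega)$ there is $\tilde\Phi\in\mathcal P_T(\omega)$ that vanishes at $y=0$ and $y=T$ and satisfies $\mathrm{el}_{\tilde\Phi}\le\mathrm{el}_\Phi$ and $n_{\tilde\Phi}\le n_\Phi+4$. Consequently,*
$$\mathcal E(\omega)\le\mathcal E^T(\omega)+5\sigma|\omega|/T.\tag{4.1}$$

*Proof.* Truncate $\Phi$ from above by $\min\{(1-\theta)y,\theta(T-y)\}$ and from below by $\max\{-\theta y,-(1-\theta)(T-y)\}$. The difference between $\Phi$ and each of these four lines is monotone in $y$. So each line adds at most one kink. The truncation does not increase $q[\Phi]$, and it preserves the value $0$ off $\omega$. Periodic repetition gives (4.1). ∎

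An *amplitude* of $\omega$ is a function $m\in W^{1,2}(H)$ with $m\ge0$ and $\{m>0\}=\omega$. We write $D_m=|\nabla m|^2+\mathbf 1_\omega/m$.

**Lemma 4.4** (Rounding). *Let $T\ge1$. Let $\Psi$ be $T$-periodic in $y$, with $\Psi\in W^{1,2}((0,T)\times H)$ and $-\theta\le\partial_y\Psi\le1-\theta$ on $\mathbb R\times H$. Let $\lambda\le1$ be an amplitude of a bounded set $B$. Then there is $\Phi\in W^{1,2}((0,T)\times H)$ with $\Phi=\Psi$ for $x'\notin B$, with $\partial_y\Phi\in\Theta$ for $x'\in B$, and with*
$$\int_B\Big(\int_0^Tq[\Phi]\,dy+\sigma n_\Phi\Big)\le C\int_B\int_0^Tq[\Psi]+CT\int D_\lambda .$$

*Proof.* Put $|s|_\theta=\max\{(1-\theta)s,-\theta s\}$. For a shift $\tau\in(0,1)$ and $n\ge0$, define
$$Z_n(y,x')=\min_{s\in\tau+2^{-n}\mathbb Z}\big(\Psi(s,x')+|y-s|_\theta\big).$$
The minimum is attained at one of the two grid points next to $y$. Thus $\partial_yZ_n\in\Theta$, with at most two kinks per grid interval. Also $\Psi\le Z_{n+1}\le Z_n\le\Psi+2^{-n-1}$. Set
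$$\Phi=\inf_{n\ge0}\big(Z_n+2(\lambda-2^{-n})_+\big).$$
Where $\lambda=0$, this equals $\Psi$. Where $2^{-n-1}<\lambda\le2^{-n}$, the bounds on $Z_n$ give
$$\Phi=\min\{Z_n,\ Z_{n+1}+2(\lambda-2^{-n-1})\}.$$
There we have $\partial_y\Phi\in\Theta$, $n_\Phi\le CT/\lambda$ and $0\le\Phi-\Psi\le\lambda$.

To estimate the gradient, first restrict the infimum to $n\le M$. The result is a finite minimum of Sobolev functions of $x'$, and it converges uniformly to $\Phi$. At a.e. point its $x'$-gradient equals $\nabla'\Psi(s,x')$, possibly plus $2\nabla\lambda$. Here $s$ is a neighbour of $y$ in one of two grids whose levels depend only on $x'$.

As $\tau$ varies, each neighbour is uniformly distributed in an interval adjacent to $y$. By periodicity, the $\tau$-average of the integral over $y$ of the squared gradient is at most
$$C\int_0^T|\nabla'\Psi|^2\,dy+CT|\nabla\lambda|^2 .$$
Let $M\to\infty$, use weak lower semicontinuity in the variables $(\tau,y,x')$, and choose a suitable $\tau$. ∎

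**Lemma 4.5.** *The cell energy $\mathcal E(\omega)$ is comparable to $\inf\int D_m$, where the infimum is taken over all amplitudes of $\omega$.*

*Proof.* By Lemma 4.2, $\int D_{m_\Phi}\le C(J_T(\Phi)+|\omega|/T)$. Letting $T\to\infty$ gives one inequality. For the other, apply Lemma 4.4 with $\Psi=0$, $T=1$ and $\lambda=\min(m,1)$, and then use (4.1). The additional terms are controlled by $|\omega|\le\int_\omega(m^2+1/m)\le C\int D_m$. ∎

**Lemma 4.6** (Upper semicontinuity). *Let $\mathcal E(\omega)<\infty$. Suppose that*

- *(a) $|\omega_n\triangle\omega|\to0$;*
- *(b) every nonnegative $v\in W^{1,2}(H)$ vanishing off $\omega$ is a strong limit of functions vanishing off $\omega_n$;*
- *(c) the sets $\omega_n$ have amplitudes $m_n$ for which $(D_{m_n})_n$ is equi-integrable.*

*Then $\limsup_n\mathcal E(\omega_n)\le\mathcal E(\omega)$.*

*Proof.* Fix $T\geq1$. By Lemma 4.3, choose $\Phi\in\mathcal P_T(\omega)$ vanishing at $y=0,T$ with $J_T(\Phi)\le\mathcal E(\omega)+C/T$. Extend it periodically. Then $m=m_\Phi$ is bounded and $D_m\in L^1$. By (b) and truncation, there are $v_n\to m$ in $W^{1,2}$ with $0\le v_n\le m$ and $v_n=0$ off $\omega_n$.

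Fix $\delta<1/2$. For $s\in(\delta,2\delta)$, set
$$\Psi=\min(1,v_n/\delta)\,\Phi,\qquad\lambda=\min\{m_n,\ \delta^{1/3}(s-v_n)_+^{2/3}\}.$$
Then $\{\lambda>0\}\subset B_n:=\omega_n\cap\{v_n<2\delta\}$. Both $|\nabla\lambda|^2$ and $1/\lambda$ have integrable singularities as functions of $s$. Averaging over $s$, we find a value for which $\lambda\in W^{1,2}$ and
$$\int D_\lambda\le C\int_{B_n}\big(D_{m_n}+|\nabla v_n|^2+1/\delta\big).$$

Points of $\omega_n$ with $\lambda=0$ belong to $\omega$, and $\Psi=\Phi$ there. Off $\omega_n$, both $\Psi$ and $\lambda$ vanish. Lemma 4.4 therefore yields $\Phi_n\in\mathcal P_T(\omega_n)$ with
$$J_T(\Phi_n)\le J_T(\Phi)+C\,\mathrm{el}_\Phi(B_n)+C\int_{B_n}\Big(\big(1+\tfrac{m^2}{\delta^2}\big)|\nabla v_n|^2+\tfrac1\delta+D_{m_n}\Big).$$

Let $B=\omega\cap\{m\le2\delta\}$. Then $|B_n\setminus B|\to0$. So the upper limit of the last two terms is at most
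$$C\,\mathrm{el}_\Phi(B)+C\int_BD_m+C\limsup_n\int_{B_n}D_{m_n}.$$
This tends to zero with $\delta$, because $|B|\to0$ and (c) holds. Now use (4.1) and let $T\to\infty$. ∎

### 4.3. The cell problem in the plane

Here $d=2$ and $L$ is arbitrary. We write $x$ for $x'$.

We first fix a profile $G\in W^{L,\infty}(\mathbb R)$, supported in $[0,1]$, such that $G^{(L)}\in\Theta$ on $(0,1)$ with finitely many jumps. To obtain it, maximize $\int_0^1y^Lg$ among all $g$ with values in $[-\theta,1-\theta]$ whose moments of order less than $L$ vanish. Since $0$ is an interior value, the multiplier rule applies. It shows that the maximizer is determined by the sign of a polynomial of degree $L$. Let $G$ be its $L$-fold primitive. The vanishing moments force at least $L$ jumps.

**Lemma 4.7** (Branching block). *Let $\omega'\Subset\omega$ be intervals. There is $\Phi^0\in\mathcal P_1(\omega)$ whose extension by zero lies in $W^{L,2}(\mathbb R^2)$ and which equals $G(y)$ for $x\in\omega'$.*

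*Proof.* For $0\le s\le\frac12$, let
$$G_s(y)=s^LG\Big(\frac ys\Big)+(1-s)^LG\Big(\frac{y-s}{1-s}\Big).$$
By homogeneity, this is of class $C^{L-1,1}$ in $(y,s)$. It satisfies $\partial_y^LG_s\in\Theta$ on $(0,1)$, and it connects $G$ to two half-size copies of $G$.

Let $s$ pass smoothly from $0$ to $\frac12$ as a function of $x$, and let it be constant near both ends. Rescale this step to period $2^{-n}$ in $y$ and length $l_n=c2^{-\beta n}$ in $x$. The elastic and surface costs are then $C2^{-2Ln}l_n^{1-2L}$ and $C2^nl_n$. Both are summable if $1<\beta<2L/(2L-1)$.

Concatenate the steps from $\omega'$ towards each end of $\omega$. The $x$-derivatives of order less than $L$ tend to zero at the ends, so extension by zero is allowed. ∎

By stacking rescaled blocks of thickness about $\ell^\alpha$, we can fill a rectangle $(0,T)\times(0,\ell)$ with $T\ge\ell^\alpha$ at total cost
$$C\ell^{1-\alpha}T.\tag{4.2}$$

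*Proof of Theorem 1.4.* By (4.2), $K_L(\theta)<\infty$. Let $\Phi\in\mathcal P_T((0,\ell))$ and $s\le\ell$. On $(0,s)$ we have $m_\Phi^2\le Cs^{2L-1}\mathrm{el}_\Phi([0,s])$. Lemma 4.2 gives
$$\mathrm{su}_\Phi([0,s])+\sigma s/T\ge c\,\big(s/\mathrm{el}_\Phi([0,s])\big)^{1/(2L)} .$$
By Young's inequality, for every $\tau>0$,
$$\tau\,\mathrm{el}_\Phi([0,s])+\mathrm{su}_\Phi([0,s])\ge c(\tau s)^{1-\alpha}-\sigma s/T.\tag{4.3}$$
In particular, $K_L(\theta)>0$.

Now let $\Phi\in\mathcal P_T(\omega)$ for a measurable $\omega$. Since $m_\Phi$ is continuous, $\omega$ is the union of its chords, up to a null set. Every neighbourhood of an endpoint of a chord meets the complement of $\omega$ in positive measure. By Rolle's theorem, the $x$-derivatives of $\Phi$ of order less than $L$ vanish at that endpoint. Hence the restriction of $\Phi$ to each chord $I$ belongs to $\mathcal P_T(I)$.

Conversely, configurations on the chords can be added. So $\mathcal E^T(\omega)=\sum_I\mathcal E^T(I)$ whenever $\omega$ is the union of its chords, and $\mathcal E^T(\omega)=\infty$ otherwise. Let $T\to\infty$ and apply Lemma 4.2. ∎

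### 4.4. Almost optimal configurations with compact support

For $L\ge2$, truncation is unavailable, and the traces of the $y$-derivatives of $\Phi$ need not have the regularity of $\Phi$ itself. We remove these traces one scale at a time.

**Proposition 4.8.** *Let $L=1$ and $\mathcal E(\omega)<\infty$, or let $d=2$ and let $\omega$ be a finite union of intervals. For large $T$ there are $\Phi_T\in W^{L,2}(\mathbb R\times H)$ and $g_T$, both vanishing off $(0,T)\times\omega$, such that $g_T\in\Theta$ on $(0,T)\times\omega$ and*
$$\|g_T-\partial_y^L\Phi_T\|^2\le T^{-4L},\qquad\int q[\Phi_T]+\sigma|\partial_yg_T|(\mathbb R\times H)\le(\mathcal E(\omega)+o(1))T.$$

*Proof.* For $L=1$ this follows from Lemma 4.3. Otherwise, we may assume that $\omega=(0,\ell)$. Fix a small $\delta>0$. It suffices to prove the energy bound with an extra error $C\delta^{1-\alpha}T$ and then take a diagonal sequence.

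*Step 1: Choice of the cuts.* Let $\omega'=(\delta,\ell-\delta)$. Choose $\Phi\in\mathcal P_T(\omega')$ with $J_T(\Phi)\le\mathcal E(\omega)+1/T$, and put $g=\partial_y^L\Phi$. There are $y_-\in(\delta T,2\delta T)$ and $y_+\in(T-2\delta T,T-\delta T)$ such that the elastic energy in $(y_-,y_-+2)$ and in $(y_+-2,y_+)$ is at most $C/\delta$.

We keep $g$ on $(y_-,y_+)\times\omega'$. We reserve two layers of thickness $2R$ next to $y_\pm$, where $R=R(\delta)$ is chosen below. The rest of $(0,T)\times\omega$ is filled by (4.2), at cost $C\delta^{1-\alpha}T$. It remains to construct the two layers. By symmetry we consider $y_-$, and we translate it to $0$. From now on, constants may depend on $\delta$.

*Step 2: Dyadic decomposition.* Let $\psi$ be smooth and nondecreasing, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. Define
$$g_0=\psi g-\partial_y^L(\psi\Phi),\qquad g_n=\big(\psi(2^ny)-\psi(2^{n-1}y)\big)g\quad(n\ge1).$$
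Then
$$\psi(2^My)g=\partial_y^L(\psi\Phi)+\sum_{n=0}^Mg_n .$$

By Sobolev embedding in $x$, the norm $\|\Phi(\cdot,x)\|_{L^2(0,2)}$ is bounded. Since $|g|\le1$, interpolation in $y$ gives $|g_n|\le C$. By the Leibniz rule,
$$g_n=\sum_{i=0}^L\partial_y^i(c_{n,i}\Phi),\qquad|c_{n,i}|\le C2^{n(L-i)},\tag{4.4}$$
where the functions $c_{n,i}(y)$ are smooth and supported in $[2^{-n},2^{2-n}]\cap(0,2]$.

Put $r_n=R2^{-n}$, and let $\mu_n(x)\in\mathbb R^L$ have the components $r_n^{-l-1}\int y^lg_n\,dy$ for $0\le l<L$. These vanish off $\omega'$. For $R\ge1$, the bound on $g_n$ and integration by parts in (4.4) give
$$|\mu_n|\le C/R,\qquad\|\partial_x^L\mu_n\|\le C2^{n(L+1/2)},$$
with $C$ independent of $R$ and $n$.

*Step 3: Cancellation of the moments.* On $(-2r_n,-r_n)\times\omega$, place the block $r_n^L\Phi^0(y/r_n+2,x)$ from Lemma 4.7. Over $\omega'$ its interfaces are straight lines. Select $L$ of them, at positions $r_ny_i$, and move them to $r_n(y_i+z_i)$.

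The resulting change $d_n$ of the phase function has normalized moments $\mathcal M(z)$, where $\mathcal M$ is a polynomial map with $\mathcal M(0)=0$. Up to signs, its Jacobian at $0$ is the Vandermonde matrix $(y_i^l)$. For $R$ large, we may therefore choose $z(x)=\mathcal M^{-1}(-\mu_n(x))$.

Now $g_n+d_n$ has $L$ vanishing moments. Its $L$-fold primitive $\Xi_n$ in $y$ is thus supported in $|y|\le C2^{-n}$. We claim that $\|\partial_x^L\Xi_n\|\le C$.

For the primitive of $g_n$, this follows from (4.4), since each integration over this interval gains a factor $C2^{-n}$. The primitive of $d_n$ is a signed sum of the functions
$$\frac{r_n^L}{L!}\Big((y/r_n-y_i-z_i)_+^L-(y/r_n-y_i)_+^L\Big).$$
Apart from the factor $r_n^L$, these are uniformly of class $C^{L-1,1}$ in $\mu_n$. The chain rule and the Gagliardo–Nirenberg inequalities bound the $L^2$ norm of their $L$-th derivative in $x$ by $Cr_n^{L+1/2}\|\partial_x^L\mu_n\|\le C$. This proves the claim.

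*Step 4: Conclusion.* Take $M=\lceil5L\log_2T\rceil$. Near the cut, let $\Phi_T$ be the sum of $\psi\Phi$, the filling from Step 1, the blocks with $n\le M$, and the functions $\Xi_n$ with $n\le M$. Let $g_T$ be the phase function of the perturbed blocks on $(-2R,-r_M)\times\omega$. Set $g_T=-\theta$ on $(-r_M,0)\times\omega$.

The difference $g_T-\partial_y^L\Phi_T$ is bounded and supported in $|y|\le C2^{-M}$. The layers add $O(M)$ to the surface energy. They also add $O(M)$ to the square root of the elastic energy. Both changes are $o(T)$ at the level of the energy. ∎

Near-optimality prevents these configurations from storing energy at very small or very large frequencies. Let $(s,\eta)$ be the variables dual to $(y,x')$, and put $\Gamma_R=\{|s|\ge1/R,\ |\eta|\le R\}$.

**Lemma 4.9** (Tightness). *The functions of Proposition 4.8 satisfy*
$$\lim_{R\to\infty}\limsup_{T\to\infty}\frac1T\int_{\Gamma_R^c}\big(q(\eta)|\hat\Phi_T|^2+|\hat g_T|^2\big)=0 .\tag{4.5}$$
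*If $r>0$ is fixed and $T=rN$, then*
$$\sup_{z\in H,\ |z|\le\epsilon}\|\Delta_zg_T\|^2=o(\epsilon^\alpha T).\tag{4.6}$$

*Proof.* Poincaré's inequality in $x'$ gives $\|\Phi_T\|^2\le CT$. Hence $\frac1T\int_{|s|<1/R}|\hat g_T|^2\le CR^{-2L}+o(1)$. Splitting at $|s|=\Lambda$ and using (2.1), we also obtain
$$M_T(\lambda):=\frac1T\int_{|\eta|>\lambda}|\hat g_T|^2\le\frac C\Lambda+C\frac{\Lambda^{2L}}{\lambda^{2L}}\,\frac1T\int_{|\eta|>\lambda}q|\hat\Phi_T|^2+2T^{-4L}.\tag{4.7}$$
This proves the part of (4.5) that concerns $g_T$.

For the other part, take arbitrary sequences $T_n,R_n\to\infty$. Let $\Psi_n$ be the Fourier restriction of $\Phi_{T_n}$ to $\Gamma_{R_n}$. By the estimate just proved, $\|\partial_y^L\Psi_n-g_{T_n}\|^2=o(T_n)$.

Fix $T'$ and average over all windows of length $T'$ in $(0,T_n)$. We find windows on which $\operatorname{err}_n\to0$ and the energy of $(\Psi_n,g_{T_n})$ exceeds its average by at most $o(1)$. Lemma 4.1 gives
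$$\mathcal E^{T'}(\omega)\le\liminf_n\frac1{T_n}\Big(\int q[\Psi_n]+\sigma|\partial_yg_{T_n}|(\mathbb R\times H)\Big).$$
Let $T'\to\infty$ and compare with Proposition 4.8. The elastic energy discarded in passing to $\Psi_n$ must be $o(T_n)$. This proves (4.5).

Finally, take $\Lambda=\lambda^\alpha/\delta$ in (4.7). By (4.5), for every $\delta>0$ there is $\lambda_0$ such that
$$M_T(\lambda)\le C\delta\lambda^{-\alpha}+2T^{-4L}\qquad\text{for }\lambda\ge\lambda_0\text{ and large }T.$$
Since $\|\Delta_zg_T\|^2\le CT\epsilon^2\int_0^{1/\epsilon}\lambda M_T(\lambda)\,d\lambda$ for $|z|\le\epsilon$, this yields (4.6). ∎

## 5. Compactness and lower bounds

Throughout this section, $\mathcal F_{\epsilon_n}(u_n,\chi_n)\le C$. We usually omit the index $n$. Lemma 3.1 gives
$$\int p|\hat f|^2\le CN^{-2L},\qquad|Df|(\mathbb R^d)\le CN.\tag{5.1}$$

### 5.1. Formation of twin domains

*Proof of Theorem 1.3 (1).*

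*Step 1: Frequency localization.* Let $R\ge2$ and $N\ge C_0R^3$, with $C_0$ large. For each $j$, write $s=\xi\cdot\nu_j$ and $\xi'=\xi-s\nu_j$. Define $\tilde f_j$ by applying to $f$ the multiplier
$$\Big(\rho\big(\tfrac s{RN}\big)-\rho\big(\tfrac{Rs}N\big)\Big)\rho\big(\tfrac{|\xi'|}{R^2}\big).$$
This multiplier takes values in $[0,1]$. It is supported in the set $\{N/R\le|s|\le2RN,\ |\xi'|\le2R^2\}\subset C_j$. Its kernel is uniformly bounded in $L^1$. We claim that
$$\|\tilde f_j\|_\infty\le C,\qquad\|\Pi_jf-\tilde f_j\|^2\le CR^{-1/2}.\tag{5.2}$$

On $C_j$ we have $p\ge c|\xi'|^{2L}/|\xi|^{2L}$. The part of $C_j$ on which the multiplier differs from $1$ is covered by four regions.

- Where $|\xi|>RN$, the mass of $|\hat f|^2$ is at most $C/R$, by (2.1) and (5.1).
- Where $|\xi|\le RN$ and $|\xi'|>R^2$, it is at most $CR^{-2L}$, by (5.1).
- Where $|\xi'|\le R^{-1/2}$, it is at most $CR^{-(d-1)/2}$. This follows from Cauchy–Schwarz in $x'$, since $f$ has bounded support.
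- Where $R^{-1/2}<|\xi'|\le R^2$ and $|s|\le2N/R$, it is at most $CR^{-L}$, by (5.1).

This proves (5.2).

*Step 2: The algebraic relation.* Let $\pi(z)=(z^2-(1-2\theta)z)/(\theta(1-\theta))$. By (3.2), $\pi(f)=\mathbf 1_\Omega$. Since $f=\sum_j\Pi_jf$, estimate (5.2) implies
$$\Big\|\sum_j\pi(\tilde f_j)+\frac2{\theta(1-\theta)}\sum_{i<j}\tilde f_i\tilde f_j-\mathbf 1_\Omega\Big\|^2\le CR^{-1/2}.$$

The spectrum of $\pi(\tilde f_j)$ lies within distance $4R^2$ of $\mathbb R\nu_j$. The spectrum of $\tilde f_i\tilde f_j$ lies within distance $4R^2$ of $\{s\nu_i+s'\nu_j:|s|,|s'|\ge N/R\}$. By linear independence, all these sets are pairwise disjoint outside a ball of radius $C_1R^2$. If $C_0$ is large, the spectra of the products also miss this ball. Plancherel's theorem and (2.1), applied to $\mathbf 1_\Omega$, give
$$\sum_{i<j}\|\tilde f_i\tilde f_j\|^2+\sum_j\int_{|\xi|>C_1R^2}\big|\widehat{\pi(\tilde f_j)}\big|^2\le CR^{-1/2}.$$

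Bounded families in $L^2$ with spectrum in a fixed ball are precompact in $L^2(\Omega)$. Write $f_j=\Pi_jf$. Since $R$ is arbitrary, (5.2) shows that $\pi(f_j)$ is precompact in $L^1(\Omega)$, and that $f_if_j\to0$ in $L^1(\Omega)$ for $i\ne j$.

*Step 3: The partition.* Let $B_j\subset\Omega$ be the set on which $j$ is the least index maximizing $|f_j|$. On $\Omega\setminus B_j$ we have $f_j^2\le\sum_{i\ne j}|f_if_j|$. Together with $\sum_jf_j=f$, this yields $f_j-\mathbf 1_{B_j}f\to0$ in $L^2(\Omega)$. Since $\sum_j\|f_j\|^2=\|f\|^2$, the convergence holds in $L^2(\mathbb R^d)$.

It follows that $\pi(f_j)-\mathbf 1_{B_j}\to0$ in $L^1(\Omega)$. Along a subsequence, $\mathbf 1_{B_j}$ therefore converges in $L^1$ to some $\mathbf 1_{\Omega_j}$. These sets form the required partition. ∎

### 5.2. Blow-up along the slices

We prove the lower bound with weights, because Section 7 needs this form.

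**Proposition 5.1.** *Suppose that $\chi_n$ converges to $(\Omega_j)$, that $\mathcal F_{\epsilon_n}(u_n,\chi_n)\to\mathcal F_*$, and that $\mu_n=N^{-1}|D\chi_n|\overset*\rightharpoonup\mu$. Let $\varsigma$ be the density of the absolutely continuous part of $\mu$. Then there are nonnegative measures $\varrho_j^t$ on $\nu_j^\perp$ such that*
$$\sum_j\int\varrho_j^t(\nu_j^\perp)\,dt+\mu(\mathbb R^d)\le\mathcal F_* .\tag{5.3}$$
*Moreover, for a.e. $t$, all $T\in\mathbb N$ and all bounded upper semicontinuous $\varphi_1,\varphi_2\ge0$,*
$$\inf_{\Phi\in\mathcal P_T(\Omega_j^t)}\Big(\int\varphi_1\,d\mathrm{el}_\Phi+\int\varphi_2\,d\mathrm{su}_\Phi\Big)\le\int\varphi_1\,d\varrho_j^t+\int_{\Omega_j^t}\varphi_2\,\varsigma .\tag{5.4}$$

*Proof.*

*Step 1: The elastic energy.* In (5.2), let $R=R_n\to\infty$ with $R^3/N\to0$. Define $\psi_j$ by $\hat\psi_j=N^L(is)^{-L}\widehat{\tilde f_j}$. On its spectrum,
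$$p(\xi)=q_j(\xi')s^{-2L}\big(1+O(R^3/N)\big).$$
Hence $\sum_j\int q_j[\psi_j]\le(1+o(1))N^{2L}\int p|\hat f|^2$.

Along a subsequence, $q_j[\psi_j]\,dx$ converges vaguely to a measure $\varrho_j$. Disintegrate $\varrho_j$ with respect to $t=x\cdot\nu_j$, and write the part that is absolutely continuous in $t$ as $\int\varrho_j^t\,dt$. Lemma 3.1 gives (5.3).

*Step 2: The surface energy.* Choose Borel representatives of the sets $\Omega_j$ that are null for the singular part of $\mu$. Approximate $\mathbf 1_{\Omega_j}$ in $L^1(\mu+dx)$ by functions $\zeta\in C_c^\infty(\Omega;[0,1])$. Letting $\zeta=\zeta_{j,n}$ converge slowly enough, we obtain
$$\frac\sigma N|\partial_{\nu_j}(\zeta f)|\le\zeta\mu_n+\frac\sigma N|\nabla\zeta|\,dx\overset*\rightharpoonup\mathbf 1_{\Omega_j}\varsigma\,dx .$$
Also, $\|\tilde f_j-\zeta f\|\to0$.

*Step 3: Windows.* Fix $j$ and $T$. For $0<y<T$, define
$$\Psi_{n,t}(y,x')=\psi_j\big((t+\tfrac yN)\nu_j+x'\big),\qquad g_{n,t}(y,x')=(\zeta f)\big((t+\tfrac yN)\nu_j+x'\big).$$
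Let $\operatorname{err}_n(t)$ be the error in Lemma 4.1 for $\omega=\Omega_j^t$. Then
$$\int\operatorname{err}_n(t)\,dt\le T\|\tilde f_j-\zeta f\|^2+\int_0^T\big\|\zeta(\cdot+\tfrac yN\nu_j)-\mathbf 1_{\Omega_j}\big\|^2\,dy\to0 .$$
Choose $M_n\to\infty$ such that $M_n\int\operatorname{err}_n\to0$.

Let $\varphi_1,\varphi_2\geq0$ be continuous with compact support. Denote by $W_n(t)$ the weighted window energy on the right-hand side of Lemma 4.1, and by $\bar W_n(t)$ the same energy with weights $1$. Set
$$W(t)=\inf_{\delta>0}\ \liminf_n\big(W_n(t)+\delta\bar W_n(t)+M_n\operatorname{err}_n(t)\big).$$
By Lemma 4.1, applied along a subsequence depending on $t$, the left-hand side of (5.4) is at most $W(t)$.

The integrals $\int\bar W_n\,dt$ are bounded. For $0\le\vartheta\in C_c(\mathbb R)$, Fatou's lemma, Fubini's theorem and Steps 1 and 2 therefore give
$$\int\vartheta W\,dt\le\int\vartheta(t)\varphi_1(x')\,d\varrho_j+\int_{\Omega_j}\vartheta(t)\varphi_2(x')\varsigma\,dx .$$
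Differentiating in $t$ proves (5.4) for these weights and a.e. $t$.

Apply this to a countable family of weights whose decreasing limits include all nonnegative upper semicontinuous functions with compact support. The general case follows, since all slices lie in a fixed ball. ∎

*Proof of Theorem 1.3 (2).* Pass to a subsequence that realizes the lower limit and along which $\mu_n$ converges. Take $\varphi_1=\varphi_2=1$ in (5.4) and let $T\to\infty$. Integrate in $t$, sum over $j$, and use (5.3). ∎

## 6. Upper bounds

Complete $\nu_1,\dots,\nu_k$ to a basis $\nu_1,\dots,\nu_d$, with dual basis $b_1,\dots,b_d$. For $r\in2^{-\mathbb N_0}$, an *$r$-cell* is a set
$$Q=\{x:\ x\cdot\nu_i\in[rl_i,r(l_i+1)]\text{ for all }i\},\qquad l\in\mathbb Z^d .$$
We write $\lambda Q$ for its concentric dilate.

In this section we take slices in direction $j$ using the coordinates $x=tb_j+x'$. This only translates the slices, so $\mathcal G$ is unchanged. A finite union of cells is then, for every $j$, a finite union of cylinders $I\times\omega$ with $|I|=r$.

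### 6.1. Partitions into unions of cells

We use the theorem of Raiţă [Ra19]: for a constant rank operator $\mathcal A$, there is a homogeneous constant-coefficient operator $\mathcal B$ whose symbol satisfies $\operatorname{ran}\mathbb B(\xi)=V(\xi)$ for all $\xi\ne0$. For $\operatorname{curl}$ and $\operatorname{curlcurl}$ we take $\mathcal B=\nabla$ and $\mathcal B=\nabla^{sym}$.

**Proposition 6.1.** *Let $V_1,\dots,V_k$ be finite unions of $r$-cells with disjoint interiors. Let $V=\bigcup_jV_j$, and let $O\supset V$ be open. Then there are sets $A_\epsilon\subset V$ and fields $w_\epsilon=\mathcal Bv_\epsilon\in L^2$, with $v_\epsilon$ compactly supported in $O$, such that $f_\epsilon=\mathbf 1_{A_\epsilon}-\theta\mathbf 1_V$ satisfies*
$$\limsup_{\epsilon\to0}\epsilon^{-\alpha}\big(\mathcal Q(w_\epsilon,f_\epsilon)+\epsilon\sigma\operatorname{Per}(A_\epsilon)\big)\le\mathcal G(V_1,\dots,V_k)<\infty$$
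*and $\|\Pi_jf_\epsilon-\mathbf 1_{V_j}f_\epsilon\|\to0$ for all $j$.*

*Proof.* Finiteness follows from Theorem 1.4 if $d=2$. If $L=1$, it follows from Lemma 4.5 with the amplitude $\operatorname{dist}(\cdot,H\setminus\omega)^{2/3}$.

*Step 1: The scalar construction.* Put $T=rN$. On each cylinder $(t_0,t_0+r)\times\omega$ of $V_j$, use Proposition 4.8 to define
$$\phi_j=N^{-L}\Phi_T(N(t-t_0),x'),\qquad f_j^\sharp=g_T(N(t-t_0),x').$$
Extend both functions by zero. Let $\bar f_j=(b_j\cdot\nabla)^L\phi_j$ and $\bar f=\sum_j\bar f_j$. Then $\|\bar f_j-f_j^\sharp\|^2=o(\epsilon^\alpha)$, and
$$\limsup\sum_j\Big(N^{2L}\int q_j[\phi_j]+\frac\sigma N|b_j\cdot Df_j^\sharp|(\mathbb R^d)\Big)\le\mathcal G(V_1,\dots,V_k).\tag{6.1}$$

By (4.5), the functions $N^L(\nabla')^L\phi_j$ and $f_j^\sharp$ have their spectra in $\{|\xi\cdot b_j|\ge N/R,\ |\xi'|\le R\}$, up to $L^2$ errors whose upper limit vanishes as $R\to\infty$. On this set,
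$$p(\xi)(\xi\cdot b_j)^{2L}=(1+o(1))\,q_j(\xi').$$
On all of $\mathbb R^d$, the left-hand side is at most $Cq_j(\xi')$. For different $j$, these sets are eventually disjoint and contained in $C_j$. Therefore
$$N^{2L}\int p\,|\widehat{\bar f}|^2=N^{2L}\sum_j\int q_j[\phi_j]+o(1),\qquad\|\Pi_jf_j^\sharp-f_j^\sharp\|\to0.\tag{6.2}$$
We also obtain $N^L(\nabla')^L\phi_j\rightharpoonup0$. By Poincaré's inequality, $N^L\phi_j\rightharpoonup0$ in $L^2(V)$.

*Step 2: The vector field.* Let $\psi$ be obtained from $\bar f$ by the multiplier $(1-\rho(|\xi|))\,\mathbb B(i\xi)^\dagger a$, where $\dagger$ denotes the Moore–Penrose inverse. By constant rank this is a smooth classical symbol. Its kernel is therefore smooth away from the origin and decays rapidly, together with its derivatives.

Choose $\zeta\in C_c^\infty(O)$ equal to $1$ near $V$, and set $w=\mathcal B(\zeta\psi)$. Then
$$w-P(D)a\bar f=-\rho(|D|)P(D)a\bar f-\mathcal B\big((1-\zeta)\psi\big).$$
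The right-hand side is a fixed Hilbert–Schmidt operator applied to $(\phi_1,\dots,\phi_k)\in L^2(V)^k$. Since $N^L\phi_j\rightharpoonup0$, it is $o(N^{-L})$ in $L^2$. By (3.1) and (6.2),
$$\epsilon^{-\alpha}\mathcal Q(w,\bar f)=N^{2L}\sum_j\int q_j[\phi_j]+o(1).\tag{6.3}$$

*Step 3: Finite perimeter.* So far we control only the variation of $f_j^\sharp$ along $b_j$. The function $\chi_j=f_j^\sharp+\theta\mathbf 1_{V_j}$ is an indicator function. By (4.6),
$$\sup_{z\perp\nu_j,\ |z|\le\epsilon}\|\Delta_z\chi_j\|_{L^1}=o(\epsilon^\alpha).$$
Let $U_j$ be its mollification along $\nu_j^\perp$ at scale $\epsilon$. Then
$$\|U_j-\chi_j\|_{L^1}+\epsilon\|\nabla'U_j\|_{L^1}=o(\epsilon^\alpha).$$
Every vector $e$ satisfies $|e|\le|e\cdot b_j|+C|e'|$. Hence
$$|DU_j|(\mathbb R^d)\le|b_j\cdot Df_j^\sharp|(\mathbb R^d)+o(N).$$

Put $U=\sum_jU_j$ and $\chi^\sharp=\sum_j\chi_j$. Choose $M_\epsilon\to\infty$ with $M_\epsilon\|U-\chi^\sharp\|_{L^1}=o(\epsilon^\alpha)$. By the coarea and layer-cake formulas, some $s\in(0,1)$ satisfies
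$$\epsilon\operatorname{Per}(\{U>s\})+M_\epsilon\|\mathbf 1_{\{U>s\}}-\chi^\sharp\|_{L^1}\le\epsilon|DU|(\mathbb R^d)+o(\epsilon^\alpha).$$
Take $A_\epsilon=V\cap\{U>s\}$. Intersecting with $V$ adds at most $\operatorname{Per}(V)$ to the perimeter, and $\|f_\epsilon-\bar f\|^2=o(\epsilon^\alpha)$. The proposition now follows from (6.1)–(6.3) and the triangle inequality for $\mathcal Q^{1/2}$. ∎

Apply Proposition 6.1 to a single unit cell and rescale. For every $r'$-cell $Q$ with $r'\ge\epsilon$, we obtain $A_Q\subset Q$ and a field $w_Q$, with potential supported in $2Q$, such that
$$\mathcal Q(w_Q,\mathbf 1_{A_Q}-\theta\mathbf 1_Q)+\epsilon\sigma\operatorname{Per}(A_Q)\le C(\epsilon/r')^\alpha|Q|.\tag{6.4}$$
If $\epsilon/r'$ is not small, take $w_Q=0$ and $A_Q=\emptyset$.

### 6.2. Approximation of general partitions

A partition of finite energy is a priori only measurable. We must approximate it by unions of cells without cutting its twins. Let $\Omega^{(r)}$ be the union of the $r$-cells with $5Q\subset\Omega$. Since $\Omega$ is Lipschitz,
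$$|\Omega\setminus\Omega^{(r)}|\le Cr,\qquad\int_\Omega\operatorname{dist}(x,\partial\Omega)^{-\alpha}\,dx<\infty .$$

**Proposition 6.2.** *Let $(\Omega_j)$ be a partition with $\mathcal G<\infty$. Along a sequence $r\to0$, there are unions of $r$-cells $V_j\subset\Omega^{(r)}$ with disjoint interiors such that*
$$|V_j\triangle\Omega_j|\to0,\qquad\Big|\Omega^{(r)}\setminus\bigcup_jV_j\Big|=o(r^\alpha),\qquad\limsup\mathcal G(V_1,\dots,V_k)\le\mathcal G(\Omega_1,\dots,\Omega_k).$$

*Proof.*

*Step 1: Assigning the cells.* Call $Q$ *$j$-good* if the following holds for a set of $t$ of positive measure: the slice $Q^t$ is nonempty, and for every $i\ne j$, more than half of its segments parallel to $b_i$ lie in $\Omega_j$ up to zero length. For $d=2$, there is just one segment.

No cell is both $i$-good and $j$-good for $i\neq j$. To see this, use the coordinates $z_i=x\cdot\nu_i$ and $z_j=x\cdot\nu_j$, and call the remaining coordinates $z''$. For a positive measure set of pairs $(z_i,z_j)$, the two sets of favourable $z''$ each have more than half of the total measure. By Fubini's theorem, $|\Omega_i\cap\Omega_j|>0$, a contradiction.

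Let $U_j$ be the union of the $j$-good cells. Let $U_j^\circ$ be the union of those $j$-good cells whose neighbours in the same $t$-layer are also $j$-good. Define
$$V_j=U_j\cap\Omega^{(r)},\qquad\mathcal N=\Omega\setminus\bigcup_j(\Omega_j\cap U_j^\circ).$$
The sets $\Omega^{(r)}\setminus\bigcup_jV_j$ and $V_j\setminus(\Omega_j\cap U_j^\circ)$ lie in $\mathcal N$. It therefore suffices to prove that $|\mathcal N|=o(r^\alpha)$ and to establish the energy inequality. Fix $j$.

*Step 2: The case $d=2$.* For $x\in\Omega_j$, let $\delta(x)$ be the distance to the nearer end of its chord. By Theorem 1.4, $\delta^{-\alpha}\in L^1(\Omega_j)$. For a.e. $t$, every cell that a chord in $\Omega_j^t$ crosses completely is $j$-good. Hence
$$|\Omega_j\setminus U_j^\circ|\le|\{\delta\le Cr\}|=o(r^\alpha).$$

Let $\ell^r(x)\ge cr$ be the length of the chord of $V_j$ through $x$. On $V_j\cap\Omega_j$ we have
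$$\ell^r\ge c\min\{\delta,\operatorname{dist}(\cdot,\partial\Omega)\}.$$
For a.e. $t$, each chord of $\Omega_j^t$ lies entirely in $\Omega^t$. Indeed, by Lemma A.1, a smooth function supported in the chord belongs to $W_0^{1,2}(\Omega^t)$, so it vanishes at every point outside $\Omega^t$. Every compact part of the chord is thus eventually contained in $V_j$, and $\liminf\ell^r\ge\ell_j$ a.e. in $\Omega_j$.

The reverse Fatou lemma now gives
$$\limsup\int_{V_j}(\ell^r)^{-\alpha}\le\int_{\Omega_j}\ell_j^{-\alpha}+C\limsup r^{-\alpha}|\mathcal N|=\int_{\Omega_j}\ell_j^{-\alpha}.$$

*Step 3: The case $L=1$, measure estimate.* Fix $t$ outside a null set. Write $\omega=\Omega_j^t$ and $Y=H\setminus(U_j^\circ)^t$. Let $v\in W^{1,2}(H)$ vanish off $\omega$.

If $Q$ is not $j$-good and $Q^t\neq\emptyset$, then $v$ has a zero on at least half of the segments of $Q^t$ in some direction $b_i$. The one-dimensional Poincaré inequality on these segments, followed by the Poincaré inequality on $3Q^t$, gives $\int_{3Q^t}v^2\le Cr^2\int_{3Q^t}|\nabla v|^2$. These sets cover $Y$ with bounded overlap and are contained in it. So
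$$\int_Yv^2\le Cr^2\int_Y|\nabla v|^2.\tag{6.5}$$

By Lemma 4.5, $\omega$ has an amplitude $m$ with $\int D_m\le C\mathcal E(\omega)$. Applying (6.5) to $v=\min(m,r^{2/3})$ yields
$$|\omega\cap Y|\le|\{0<m<r^{2/3}\}|+r^{-4/3}\int_Yv^2\le Cr^{2/3}\int_{\{0<m<r^{2/3}\}}D_m .$$
Thus $r^{-2/3}|\omega\cap Y|$ tends to zero and is bounded by $C\mathcal E(\omega)$. Dominated convergence in $t$ gives $|\mathcal N|=o(r^{2/3})$.

*Step 4: The case $L=1$, energy estimate.* We verify the hypotheses of Lemma 4.6 for the slices $V_j^t$. Condition (a) holds for a.e. $t$ along a subsequence.

Let $\zeta=\min\{1,C_2r^{-1}\operatorname{dist}(\cdot,H\setminus U_j^t)\}$, with $C_2$ so large that $\zeta=1$ off $Y$. For $v$ vanishing off $\omega$, (6.5) gives
$$\|\nabla((1-\zeta)v)\|^2\le C\int_{\omega\cap Y}|\nabla v|^2\to0.\tag{6.6}$$
Suppose also that $v\ge0$. By Lemma A.1, $v$ is a strong limit of functions $\min(v,\varphi_+)$ with $\varphi\in C_c^\infty(\Omega^t)$. For small $r$, the function $\zeta\min(v,\varphi_+)$ vanishes off $V_j^t$. A diagonal argument proves (b).

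For (c), consider the following amplitude of $V_j^t$:
$$m_r=\min\Big\{\max\big(\zeta m,(r\zeta)^{2/3}\big),\ \operatorname{dist}\big(x,\mathbb R^d\setminus\Omega^{(r)}\big)^{2/3}\Big\}.$$
Call a cell $Q\subset V_j$ *exceptional* if it lies outside $U_j^\circ$ or within distance $Cr$ of $\partial\Omega$. Define $\beta_r=\operatorname{dist}(\cdot,\partial Q)^{-2/3}$ on each exceptional cell. Set $\beta_r=r^{-2/3}\mathbf 1_{\mathcal N}$ on the other cells of $V_j$, and $\beta_r=0$ elsewhere. Then $\int\beta_r\,dx\le Cr^{-2/3}(|\mathcal N|+r)\to0$.

On a cell that is not exceptional, $\zeta=1$ and $\operatorname{dist}(\cdot,\mathbb R^d\setminus\Omega^{(r)})\ge\frac12\operatorname{dist}(\cdot,\partial\Omega)$. On an exceptional cell, both $r\zeta$ and $\operatorname{dist}(\cdot,\mathbb R^d\setminus\Omega^{(r)})$ are at least $c\operatorname{dist}(\cdot,\partial Q)$. Consequently,
$$D_{m_r}\le C\big(|\nabla(\zeta m)|^2+D_m+\mathbf 1_\Omega\operatorname{dist}(\cdot,\partial\Omega)^{-2/3}+\beta_r\big).\tag{6.7}$$

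Pass to a subsequence with $\sum_r\int\beta_r\,dx<\infty$. By (6.6) and (6.7), condition (c) holds for a.e. $t$. Lemma 4.6 gives $\limsup\mathcal E(V_j^t)\le\mathcal E(\Omega_j^t)$. By Lemma 4.5 and (6.7), $\mathcal E(V_j^t)$ is dominated by an integrable function of $t$. The reverse Fatou lemma completes the proof. ∎

### 6.3. The recovery sequence

*Proof of Theorem 1.3 (3).* Fix $r$ and the sets $V_j$ from Proposition 6.2. On $V=\bigcup_jV_j$, use Proposition 6.1 with $O=\Omega$.

Divide $\Omega^{(r)}\setminus V$ into $r$-cells. For dyadic $r'$ with $\epsilon\le r'<r$, divide $\Omega^{(r')}\setminus\Omega^{(2r')}$ into $r'$-cells. Use (6.4) on all these cells. The remaining part of $\Omega$ has measure at most $C\epsilon$. There we take $\chi=a_0$ and add no field. Let $u$ be $F$ plus the sum of all the fields. The resulting pair is admissible.

If $2Q$ and $2Q'$ intersect, then $Q$ and $Q'$ have comparable sizes. So these cells can be divided into a bounded number of families, within each of which the sets $2Q$ are disjoint. The form $\mathcal Q$ is additive on each family. The triangle inequality then shows that the construction in $\Omega\setminus V$ costs at most
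$$C\epsilon^\alpha\Big(r^{-\alpha}|\Omega^{(r)}\setminus V|+\sum_{r'<r}(r')^{1-\alpha}\Big)+C\epsilon .$$
The bracket tends to zero as $r\to0$. Using the triangle inequality once more, we obtain
$$\limsup_{r\to0}\limsup_{\epsilon\to0}\mathcal F_\epsilon(u,\chi)\le\mathcal G(\Omega_1,\dots,\Omega_k).$$
Furthermore,
$$\limsup_{\epsilon\to0}\|\Pi_jf-\mathbf 1_{\Omega_j}f\|^2\le C|\Omega\setminus V|+C|V_j\triangle\Omega_j|,$$
and the right-hand side tends to zero with $r$. A diagonal sequence, together with the lower bound, proves (3).

It remains to prove the last assertion of the theorem. The partition with $\Omega_1=\Omega$ has finite energy, by Theorem 1.4 or by Lemma 4.5 with the amplitude $\operatorname{dist}(\cdot,\partial\Omega)^{2/3}$. Statements (1)–(3) then imply that $\mathcal G$ attains its minimum and that $\inf\mathcal F_\epsilon\to\min\mathcal G$. The minimum is positive, because $\mathcal E_j(\omega)>0$ whenever $|\omega|>0$. ∎

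## 7. The interfaces of minimizers

*Proof of Theorem 1.5.* We apply Proposition 5.1.

*Step 1: Slices.* By (5.4) with weights $1$ and $\tau$, and by Lemma 4.2,
$$\varrho_j^t(H)+\tau\int_{\Omega_j^t}\varsigma\ge\tau^\alpha\mathcal E_j(\Omega_j^t)\qquad\text{for all }\tau>0.\tag{7.1}$$
Since $\mathcal F_*=\mathcal G$, inequality (5.3) forces $\mu=\varsigma\,dx$, with $\varsigma=0$ off $\Omega$. It also forces equality in (7.1) at $\tau=1$ for a.e. $t$. Differentiating at $\tau=1$ proves (1).

*Step 2: Chords.* Let $d=2$, and write $\varrho=\varrho_j^t$. Distinct chords have disjoint closures. Using the weights $\mathbf 1_{\bar I}$ and $\tau\mathbf 1_{\bar I}$, we get
$$\varrho(\bar I)+\tau\int_I\varsigma\ge\tau^\alpha\kappa_j|I|^{1-\alpha}.$$
Summing over the chords and comparing with Step 1 shows that equality holds at $\tau=1$ for each chord. Differentiating proves (2).

*Step 3: A comparison with a longer chord.* Let $L=1$, $I=(0,\ell)$ and $0<s\le\ell$. We claim that every $\Phi\in\mathcal P_T(I)$ with $T\geq1$ satisfies
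$$(\mathrm{el}_\Phi+\mathrm{su}_\Phi)([s,\ell])+\tfrac12\mathrm{el}_\Phi([0,s])\ge\kappa_j\ell^{1/3}-Cs^{1/3}-C/T.\tag{7.2}$$

By Lemma 4.3, we may assume that $\Phi$ is periodic in $y$. Let $M\ge1$ and $B=(s-Ms,s)$. Define $\Psi=\Phi$ for $x\ge s$. On $B$, let $\Psi$ interpolate linearly between $0$ and $\Phi(y,s)$. Set $\Psi=0$ to the left of $B$. By Cauchy–Schwarz,
$$\frac1T\int_B\int_0^Tq[\Psi]\le\frac1M\,\mathrm{el}_\Phi([0,s]).$$

Apply Lemma 4.4 with $\lambda=\min\{1,\operatorname{dist}(\cdot,\mathbb R\setminus B)\}^{2/3}$. It gives an element of $\mathcal P_T((s-Ms,\ell))$ with energy at most
$$(\mathrm{el}_\Phi+\mathrm{su}_\Phi)([s,\ell])+\frac CM\,\mathrm{el}_\Phi([0,s])+C_Ms^{1/3}.$$
The new interval is at least as long as $I$. By (4.1), this energy is therefore at least $\kappa_j\ell^{1/3}-C_M/T$. Choosing $M$ with $C/M\le\frac12$ proves (7.2).

*Step 4: The local law.* Use (5.4) with $\varphi_1=\frac12\mathbf 1_{[0,\ell]}+\frac12\mathbf 1_{[s,\ell]}$ and $\varphi_2=\mathbf 1_{[s,\ell]}$. Apply (7.2), let $T\to\infty$, and subtract the result from the equality in Step 2. This gives
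$$\tfrac12\varrho([0,s))+\int_0^s\varsigma\le Cs^{1/3},\tag{7.3}$$
which contains the upper bound in (3).

Finally, (4.3) and (5.4) give
$$\tau\varrho([0,s])+\int_0^s\varsigma\ge c(\tau s)^{1/3}\qquad\text{for all }\tau>0.$$
For $s\le\ell/2$, estimate (7.3) at $2s$ shows that $\varrho([0,s])\le Cs^{1/3}$. Choosing $\tau$ small and fixed proves the lower bound. The other end of the chord is treated in the same way. ∎

## Appendix A. Slices of Lipschitz domains

**Lemma A.1.** *For a.e. $t$, every $v\in W^{1,2}(H)$ that vanishes a.e. outside $\Omega^t$ belongs to $W_0^{1,2}(\Omega^t)$.*

*Proof.* Let $\mathcal V_t$ be the closed subspace of such functions. Fix $g\in W^{1,2}(H)$, and let $v(t)$ be its orthogonal projection onto $\mathcal V_t$. This projection is the strong limit, as $l\to\infty$, of the minimizers of
$$\|v-g\|_{W^{1,2}}^2+l\int_{H\setminus\Omega^t}v^2 .$$
These minimizers depend continuously on $\mathbf 1_{\Omega^t}\in L^1(H)$. Hence $t\mapsto v(t)$ is measurable. It defines an element of $L^2(\mathbb R;W^{1,2}(H))$ that vanishes a.e. outside $\Omega$.

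Since $\Omega$ is Lipschitz, a partition of unity, inward translations and mollification approximate $v$ in this space by functions in $C_c^\infty(\Omega)$. Along a subsequence, the approximation converges on a.e. slice. Thus $v(t)\in W_0^{1,2}(\Omega^t)$ for a.e. $t$. Letting $g$ run through a countable dense set proves the lemma. ∎
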